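\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\bar{X}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title{A short proof of positivity in $T$-equivariant $K$-theory of Kac-Moody flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baldwin and Kumar that the structure constants of the torus-equivariant Grothendieck ring of a symmetrizable Kac-Moody flag variety, in the basis of structure sheaves of opposite Schubert varieties, alternate in sign. We show that each coefficient of an equivariant structure constant is, up to sign, an ordinary structure constant for a larger Kac-Moody group. The sign of an ordinary structure constant is then found by one application of Kawamata-Viehweg vanishing, on a resolution of a subvariety of a Bott-Samelson variety.
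\end{abstract}

\section{Introduction}

Fix a symmetrizable Kac-Moody group $G$ over $\C$, completed along the negative roots, with standard opposite Borel subgroups $B$ and $B^-$, Weyl group $W$ and simple roots $\alpha_1,\dots,\alpha_r$. Write $T$ for the adjoint torus, whose representation ring is $R(T)=\Z[e^{\pm\alpha_1},\dots,e^{\pm\alpha_r}]$. Kashiwara's thick flag variety $\X=G/B$ contains the opposite Schubert varieties $X^w=\overline{B^-wB/B}$, for $w\in W$. Put $\OO^w=[\OO_{X^w}]$. The Grothendieck ring of $T$-equivariant coherent sheaves on $\X$ is $K^0_T(\X)=\prod_{w}R(T)\OO^w$ \cite[\S2]{KS}, so the equation
$$\OO^u\cdot\OO^v=\sum_{w\in W}d^w_{u,v}\,\OO^w$$
defines elements $d^w_{u,v}\in R(T)$.

Our purpose is to give a short proof of the following theorem of Baldwin and Kumar \cite{BK}. For finite dimensional $G$ it is due to Anderson, Griffeth and Miller \cite{AGM}, who thereby settled a conjecture of Griffeth and Ram \cite{GR}. The non-equivariant statement for such $G$ is an earlier theorem of Brion \cite{Br}.

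\begin{thm}\label{first}
For all $u,v,w\in W$,
$$(-1)^{\ell(u)+\ell(v)+\ell(w)}d^w_{u,v}\in\Z_{\geq0}[(e^{-\alpha_1}-1),\dots,(e^{-\alpha_r}-1)].$$
\end{thm}

As in \cite{BK}, the parabolic and non-equivariant versions follow formally. Let $P$ be a standard parabolic subgroup of finite type and $W^P$ the set of minimal coset representatives. The projection $\X\to G/P$ is flat, and for $w\in W^P$ the inverse image of $X^w_P=\overline{B^-wP/P}$ is $X^w$. So the structure constants $d^w_{u,v}(P)$ of the classes $[\OO_{X^w_P}]$ equal $d^w_{u,v}$. The structure constants $a^w_{u,v}(P)$ of ordinary $K$-theory are their values at $1\in T$. This gives:

\begin{thm}\label{second}
For $u,v,w\in W^P$, the conclusion of Theorem \ref{first} holds for $d^w_{u,v}(P)$, and
$$(-1)^{\ell(u)+\ell(v)+\ell(w)}a^w_{u,v}(P)\geq0.$$
\end{thm}

For the affine Grassmannian of $SL_N$, the last inequality was conjectured by Lam, Schilling and Shimozono \cite{LSS}.

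The proof in \cite{BK} builds on \cite{AGM} and on Kumar's theorem for the ideal sheaf basis \cite{K}; see \cite{CK} for a later use of the same method. It passes to a mixing space acted on by a mixing group, and studies a family of intersections parametrized by that group. Its inputs include Sierra's homological transversality theorem, Frobenius splitting, Elkik's theorem, the Cohen-Macaulay property of several boundary divisors, and the results of \cite{K,KSch} on Richardson varieties. None of these is used here. Apart from the basic structure of $\X$, we need generic smoothness, functorial resolution of singularities, the Kawamata-Viehweg theorem in its absolute form, and the fixed point formula.

Theorem \ref{main} is the main technical statement. Part a) is the non-equivariant case of Theorem \ref{first}. Part b) says that the coefficient of $\prod_i(e^{-\alpha_i}-1)^{j_i}$ in $d^w_{u,v}$ is, up to sign, a non-equivariant structure constant for the group obtained by attaching a chain of $j_i$ new nodes to the $i$-th node of the Dynkin diagram. Since this group is again a symmetrizable Kac-Moody group, part a) applies to it, and Theorem \ref{first} follows.

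In Section 3 we pull the $X^u$ back to a Bott-Samelson variety. A single induction shows that the inverse images have rational singularities and yields a formula for $d^w_{u,v}$. The induction is adapted from Kashiwara and Shimozono's proof that $X^u$ is normal \cite[\S3]{KS}. The rationality statement also follows from the work of Kumar and Schwede \cite{KSch}, and the use of local product charts for such questions is as in \cite{KWY}. Section 4 states Theorem \ref{main} and deduces Theorem \ref{first}.

Part a) is proved in Section 5. The strategy of intersecting general translates and then applying a vanishing theorem is Brion's \cite{Br}; we carry it out inside one Bott-Samelson variety. Part b) is proved in Section 6, by a calculation in the nil-Hecke ring of Kostant and Kumar \cite{KK} with left divided differences (cf.\ \cite{Kn}). The attached chains play the role of the projective spaces in the mixing construction of \cite{An,AGM}, but we know of no earlier statement of part b).

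\section{Notation}

Varieties are complex and reduced, and may be reducible or empty. Points are closed points. Intersections and inverse images are scheme-theoretic. Let $U\subset B$ and $U^-\subset B^-$ be the unipotent radicals, $s_i$ the simple reflections, and $P_i\supset B$ the minimal parabolic subgroups. Put $C_w=BwB/B$, $X_w=\overline{C_w}$ and $C^w=B^-wB/B$. The standard facts about $\X$ recalled below can be found in \cite[\S4]{Ka}, \cite[\S2]{KS} and \cite[Chapters 6 and 7]{Kbook}.

\medskip\noindent\textbf{Cells.}
The reduced scheme $X^u$ is the union of the $C^x$ with $x\geq u$. The variety $X_w$ meets $C^x$ only if $x\leq w$, and it meets $C^w$ only in the point $wB$. For each fiber of the $\PP^1$-bundle $\X\to G/P_i$ there is an $x<xs_i$ such that one point of the fiber lies in $C^{xs_i}$ and all the others lie in $C^x$. We also use the lifting property of the Bruhat order: for a simple reflection $s$ with $u<us$ and $x<xs$,
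\begin{equation}\label{lift}
u\leq x\iff u\leq xs\iff us\leq xs.
\end{equation}
The same holds for multiplication on the left.

\medskip\noindent\textbf{Charts.}
For $x\in W$ let $N_x=xU^-x^{-1}$, $N_x^-=N_x\cap U^-$ and $N_x^+=N_x\cap U$. The group $N_x^+$ has dimension $\ell(x)$, and multiplication $N_x^-\times N_x^+\to N_x$ is an isomorphism of schemes. The orbit map through $xB$ identifies $N_x$ with an open subset $V^x$ of $\X$. It identifies $N_x^-$ with $C^x$ and $N_x^+$ with $C_x$. Dividing by $N_x^-$ therefore gives a projection
$$p_x:V^x\simeq N_x\longrightarrow N_x^-\backslash N_x\simeq C_x,\qquad p_x^{-1}(xB)=C^x.$$
Define the \emph{slice} $S^u_x=X^u\cap C_x$. Since $X^u$ and $C^u$ are stable under $N_x^-$,
\begin{equation}\label{slice}
X^u\cap V^x=p_x^{-1}(S^u_x)\simeq N_x^-\times S^u_x,\qquad C^u\cap V^x=p_x^{-1}(C^u\cap C_x).
\end{equation}
In particular $S^u_x$ is reduced, and $C^u\cap C_x$ is dense in it.

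\medskip\noindent\textbf{Bott-Samelson varieties.}
A reduced word $\bi=(i_1,\dots,i_m)$ for $w$ gives a smooth projective $m$-dimensional $B$-variety and an equivariant map
$$\theta:Z=P_{i_1}\times^B\cdots\times^BP_{i_m}/B\longrightarrow X_w\subset\X.$$
The action of $B$ on $Z$ factors through a connected algebraic group $\bar B$. Requiring the $k$-th coordinate to lie in $B$ defines a smooth $B$-stable divisor $D_k$. The sum $D=\sum_kD_k$ has simple normal crossings, and $Z\setminus D=\theta^{-1}(C_w)$ maps isomorphically onto $C_w$. For $J\subset\{1,\dots,m\}$ put $Z_J=\bigcap_{k\in J}D_k$, so that $Z_\emptyset=Z$.

For $m>0$, a prime marks the objects attached to $\bi'=(i_1,\dots,i_{m-1})$. The projection $\pi:Z\to Z'$ is a $\PP^1$-bundle with section $D_m$. We have $D=\pi^*D'+D_m$, and $\theta$ restricts to $\theta'$ on $D_m\simeq Z'$. Moreover, $\theta$ maps $\pi^{-1}(z')$ isomorphically onto the fiber of $\X\to G/P_{i_m}$ through $\theta'(z')$. If $A'$ is ample on $Z'$, then $N\pi^*A'+D_m$ is ample for $N\gg0$. Hence, by induction, there is an ample divisor
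\begin{equation}\label{ample}
A=\mu_1D_1+\dots+\mu_mD_m\qquad\text{with all }\mu_k>0.
\end{equation}

\medskip\noindent\textbf{Rational singularities.}
A variety $Y$ has \emph{rational singularities} if $\OO_Y\to Rf_*\OO_{\tilde Y}$ is an isomorphism for one, equivalently every, resolution $f:\tilde Y\to Y$ \cite[\S5.1]{KM}. This condition is local and implies normality. It passes to products by the K\"unneth formula, and from the target to the source of a smooth morphism by flat base change.

\section{The Grothendieck group}

Coherent sheaves on $\X$ locally have finite free resolutions \cite[Lemma 8.1]{KS}, and the product in $K^0_T(\X)$ is the derived tensor product. Derived pullback gives a homomorphism of $R(T)$-algebras $\theta^*:K^0_T(\X)\to K^0_T(Z)$. It factors through restriction to the open set $\bigcup_{x\leq w}C^x$, on which only finitely many $\OO^x$ are nonzero, so it may be applied term by term to infinite sums.

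\begin{defn}
For a reduced word $\bi$ for $w$, an element $u\in W$ and a class $\gamma\in K^0_T(\X)$, put
$$Y^u=\theta^{-1}(X^u)\subset Z,\qquad I_\bi(\gamma)=\chi_T\big(Z,\theta^*\gamma\cdot[\OO_Z(-D)]\big)\in R(T).$$
\end{defn}

\begin{lem}\label{smooth}
Let $u,x\in W$.
\begin{enumerate}[a)]
\item For every point $\xi\in V^x$, the map $N_x^+\to C_x$, $b\mapsto p_x(b\xi)$, is an isomorphism.
\item For every $J$, the morphism $p_x\theta:Z_J\cap\theta^{-1}(V^x)\to C_x$ is smooth.
\item The scheme $Y^u$ is reduced, of pure codimension $\ell(u)$ if nonempty, and $\theta^{-1}(C^u)$ is dense in it. Moreover, $\theta^*\OO^u=[\OO_{Y^u}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\xi=nxB$ with $n\in N_x$. The map in a) is the isomorphism $N_x^+\simeq N_x^-\backslash N_x$ followed by right multiplication by $n$, which proves a).

The smooth variety $Z_J\cap\theta^{-1}(V^x)$ is stable under $N_x^+$. By a), the differential of $p_x\theta$ is already surjective on the directions along the $N_x^+$-orbits. This proves b).

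By (\ref{slice}), on $\theta^{-1}(V^x)$ the scheme $Y^u$ is the inverse image of $S^u_x$ under the smooth map $p_x\theta$. Such a map is flat and open and has reduced fibers. So the higher derived pullbacks of $\OO_{X^u}$ vanish, $Y^u$ is reduced, and $\theta^{-1}(C^u)$ is dense in $Y^u$. Finally, $\theta^{-1}(C^u)$ is a fiber of the smooth map $p_u\theta$, so it has codimension $\ell(u)$.
\end{proof}

Note that $S^u_w$ is isomorphic to the open subset $Y^u\setminus D$ of $Y^u$. In particular it has pure codimension $\ell(u)$ in $C_w$, if nonempty.

\begin{prop}\label{rational}
Let $\bi$ be a reduced word for $w$, and let $u\in W$.
\begin{enumerate}[a)]
\item The varieties $Y^u$ and $S^u_w$ have rational singularities.
\item If $m>0$, put $s=s_{i_m}$ and $\underline u=\min(u,us)$. Then $R\pi_*\OO_{Y^u}=\OO_{Y'^{\,\underline u}}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. It suffices to treat $Y^u$ in a). By induction, $Y'^{\,\underline u}$ has rational singularities.

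By (\ref{lift}), the variety $X^{\underline u}$ is a union of fibers of $\X\to G/P_{i_m}$, namely of those that meet $X^{\underline us}$. If $u<us$, it follows that $Y^u=\pi^{-1}(Y'^{\,u})$, both sides being reduced. So $Y^u$ is a $\PP^1$-bundle over $Y'^{\,u}$, and both assertions hold.

Now let $us<u$. Then $\pi$ maps $Y^u$ onto $Y'^{\,us}$. The subset $\theta'^{-1}(C^{us}\cup C^u)$ is open and dense in $Y'^{\,us}$. Its inverse image in $Y^u$ is the dense subset $\theta^{-1}(C^u)$, which maps to it bijectively. So $Y^u\to Y'^{\,us}$ is birational, and since its target is normal, $\pi_*\OO_{Y^u}=\OO_{Y'^{\,us}}$. As the fibers of $\pi$ have dimension one, $R^k\pi_*\OO_{Y^u}$ vanishes for $k>1$, and $R^1\pi_*\OO_{Y^u}$ is a quotient of $R^1\pi_*\OO_Z=0$. This proves b).

Choose a resolution $f:\tilde Y\to Y^u$, and let $\mathcal K$ be the cone of $\OO_{Y^u}\to Rf_*\OO_{\tilde Y}$. Every point of $Z$ other than $\theta^{-1}(wB)$ is mapped into some $C^x$ with $x<w$. Near such a point, $Y^u$ is smooth over $S^u_x$, and so has rational singularities by induction. Thus the cohomology sheaves of $\mathcal K$ are supported at a single point.

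On the other hand, $\pi f$ is a resolution of $Y'^{\,us}$, so $R(\pi f)_*\OO_{\tilde Y}=\OO_{Y'^{\,us}}$. Together with b), this gives $R\pi_*\mathcal K=0$. On sheaves supported at a point, $\pi_*$ is faithful and has no higher derived functors. Hence $\mathcal K=0$, which proves a).
\end{proof}

\begin{prop}\label{dual}
If $\bi$ is a reduced word for $w$, then $I_\bi(\OO^u)=\delta_{u,w}$ for all $u\in W$. Consequently,
\begin{equation}\label{formula}
d^w_{u,v}=I_\bi(\OO^u\cdot\OO^v).
\end{equation}
\end{prop}

\begin{proof}
The case $m=0$ is clear. For $m>0$ we have $[\OO_Z(-D)]=\pi^*[\OO_{Z'}(-D')]\cdot(1-[\OO_{D_m}])$. The projection formula, Lemma \ref{smooth} c), Proposition \ref{rational} b) and induction give
$$I_\bi(\OO^u)=I_{\bi'}(\OO^{\underline u})-I_{\bi'}(\OO^u)=\delta_{\underline u,ws}-\delta_{u,ws}.$$
Recall that $ws<w$. If $u<us$, then $u\neq w$ and the right side is $0$. If $us<u$, then $u\neq ws$ and the right side is $\delta_{u,w}$.
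\end{proof}

\section{Statement of main results}

Let $a^w_{u,v}\in\Z$ be the value of $d^w_{u,v}$ at $1\in T$. Expand the Laurent polynomial $d^w_{u,v}$ as a Taylor series at this point:
$$d^w_{u,v}=\sum_{j\in\Z_{\geq0}^r}d^w_{u,v}(j)\,(e^{-\alpha_1}-1)^{j_1}\cdots(e^{-\alpha_r}-1)^{j_r},\qquad d^w_{u,v}(j)\in\Z.$$
Write $|j|=j_1+\dots+j_r$.

\begin{defn}[The enlarged group]
Fix $j\in\Z_{\geq0}^r$. For each $i$, add nodes $(i,1),\dots,(i,j_i)$ to the Dynkin diagram of $G$, and join consecutive members of the sequence $i,(i,1),\dots,(i,j_i)$ by simple edges. The new Cartan matrix is symmetrizable, as one sees by giving each node $(i,k)$ the same symmetrizing factor as $i$. Let $\hat G$ be the corresponding Kac-Moody group. We mark the objects attached to $\hat G$ with a hat, so that $W\subset\hat W$ and $R(T)\subset R(\hat T)$. Denote the new simple roots and reflections by $\alpha_{i,k}$ and $s_{i,k}$, and put
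$$c=c_1\cdots c_r,\qquad c_i=s_{i,j_i}\cdots s_{i,2}s_{i,1}.$$
\end{defn}

Let $\bc$ be the word for $c$ just displayed. Its letters are distinct and new, so $\bc\bi$ is reduced whenever $\bi$ is a reduced word for an element $w\in W$. In particular $\ell(cw)=|j|+\ell(w)$.

\begin{thm}\label{main}
Let $G$ be any symmetrizable Kac-Moody group, and let $u,v,w\in W$.
\begin{enumerate}[a)]
\item $(-1)^{\ell(w)-\ell(u)-\ell(v)}a^w_{u,v}\geq0$.
\item For every $j\in\Z^r_{\geq0}$ we have $d^w_{u,v}(j)=(-1)^{|j|}\,\hat a^{cw}_{u,v}$.
\end{enumerate}
\end{thm}

The two parts are proved in Sections 5 and 6. To illustrate b), take $G=SL_3$, where $d^{s_2s_1}_{s_1,s_1}=e^{-\alpha_1}=1+(e^{-\alpha_1}-1)$. For $j=(1,0)$ we get $\hat G=SL_4$, and $\hat a^{cs_2s_1}_{s_1,s_1}=-1$ is the last coefficient in the identity $\OO^{(1)}\cdot\OO^{(1)}=\OO^{(2)}+\OO^{(1,1)}-\OO^{(2,1)}$ on the Grassmannian of planes in $\C^4$.

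\begin{proof}[Proof of Theorem \ref{first}]
Put $\sigma=(-1)^{\ell(u)+\ell(v)+\ell(w)}$. Part b), together with part a) for $\hat G$, gives $\sigma d^w_{u,v}(j)\geq0$ for every $j$. It remains to see that the Taylor series is finite.

Set every $e^{-\alpha_i}$ equal to $1+z$. Then $\sigma d^w_{u,v}$ becomes a Laurent polynomial in $1+z$, with expansion $\sum_nb_nz^n$, where $b_n=\sum_{|j|=n}\sigma d^w_{u,v}(j)\geq0$. By the binomial series, $(-1)^nb_n$ agrees with a polynomial in $n$ for large $n$. A nonzero polynomial eventually has constant sign, so this polynomial is zero. Hence $d^w_{u,v}(j)=0$ for large $|j|$.
\end{proof}

\section{Proof of part a) of Theorem \ref{main}}

We need two standard results. The first is functorial resolution \cite[Theorem 3.36]{Ko}. The second is the Kawamata-Viehweg vanishing theorem \cite[Theorem 2.64]{KM}.

\begin{thm}\label{res}
One can assign to every variety $S$ a resolution $\tilde S\to S$, obtained by a sequence of blow-ups, so that $\tilde S_1\simeq S_1\times_S\tilde S$ over $S_1$ for every smooth morphism $S_1\to S$.
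\end{thm}

\begin{thm}\label{KV}
Let $M$ be a smooth irreducible projective variety. Let $E$ be a divisor on $M$ numerically equivalent to $L+\Delta$, where $L$ is a nef and big $\mathbb Q$-divisor and $\Delta$ is a $\mathbb Q$-divisor with simple normal crossing support and coefficients in $[0,1)$. Then $H^k(M,\OO_M(-E))=0$ for $k<\dim M$.
\end{thm}

Fix a reduced word $\bi$ for $w$. The group $\bar B$ need not have a dense orbit on $Z$, but Lemma \ref{smooth} shows that it moves points in all directions transverse to the opposite cells. This is enough for Kleiman's argument.

\begin{lem}\label{move}
There is a $g\in\bar B$ with the following property. Whenever $z_0\in Z_J$, $\theta(z_0)\in C^x$ and $\theta(gz_0)\in C^y$, the restriction to $Z_J$ of the map
$$q:z\longmapsto\big(p_x\theta(z),\,p_y\theta(gz)\big)\in C_x\times C_y$$
is smooth at $z_0$.
\end{lem}

\begin{proof}
Only $x,y\leq w$ can occur. So it suffices to find a dense open set of suitable $g$ for each triple $(J,x,y)$. Consider
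$$\Phi(g,z)=\big(p_x\theta(z),\,p_y\theta(gz)\big)$$
on the open subset of $\bar B\times Z_J$ where it is defined. Replacing $g$ by $bg$, with $b\in N_y^+$, fixes the first component and moves the second in all directions, by Lemma \ref{smooth} a). The first component is a smooth function of $z$, by Lemma \ref{smooth} b). So $\Phi$ is smooth, and its fiber $\Sigma$ over $(xB,yB)$ is a smooth variety.

By generic smoothness \cite[III, Corollary 10.7]{H}, the projection $\Sigma\to\bar B$ is smooth over a dense open subset of $\bar B$. Let $g$ lie in this subset, and let $(g,z_0)\in\Sigma$. Then $\ker d\Phi$ and $T_{z_0}Z_J$ together span the tangent space of $\bar B\times Z_J$. Hence $d\Phi$ remains surjective on $T_{z_0}Z_J$.
\end{proof}

Fix such a $g$, and put
$$Y=Y^u\cap g^{-1}Y^v\subset Z,\qquad n=\ell(w)-\ell(u)-\ell(v).$$

\begin{prop}\label{Y}
With this notation:
\begin{enumerate}[a)]
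\item $[\OO_Y]=[\OO_{Y^u}]\cdot[\OO_{g^{-1}Y^v}]$ in $K^0(Z)$.
\item $Y$ has rational singularities, and is empty or of pure dimension $n$.
\item If $f:\tilde Y\to Y$ is the resolution of Theorem \ref{res}, then $E=\sum_kf^*D_k$ is a reduced divisor with simple normal crossings.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z_0\in Z$, and choose $x,y$ with $\theta(z_0)\in C^x$ and $\theta(gz_0)\in C^y$. Let $J=\{k:z_0\in D_k\}$, and let $h=(h_k)_{k\in J}$ be local equations of the $D_k$. By Lemma \ref{move}, the map
$$(q,h):\Omega\longrightarrow C_x\times C_y\times\mathbb A^J$$
is smooth on some neighborhood $\Omega$ of $z_0$, which we take disjoint from the other $D_k$.

By (\ref{slice}), on $\Omega$ the schemes $Y^u$ and $g^{-1}Y^v$ are the inverse images under $q$ of $S^u_x\times C_y$ and $C_x\times S^v_y$. The structure sheaves of these two varieties have no higher $\mathrm{Tor}$ over $C_x\times C_y$, and $q$ is flat. This proves a).

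Further, $Y\cap\Omega=q^{-1}(S)$, where $S=S^u_x\times S^v_y$. If nonempty, $S$ has pure codimension $\ell(u)+\ell(v)$, and it has rational singularities by Proposition \ref{rational}. This proves b).

Finally, Theorem \ref{res} gives $f^{-1}(Y\cap\Omega)\simeq\Omega\times_{C_x\times C_y}\tilde S$. By base change this is smooth over $\tilde S\times\mathbb A^J$, hence over $\mathbb A^J$. So the functions $h_k\circ f$ have linearly independent differentials at every point, which proves c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a)]
By (\ref{formula}) and Lemma \ref{smooth} c),
$$a^w_{u,v}=\chi\big(Z,[\OO_{Y^u}]\cdot[\OO_{Y^v}]\cdot[\OO_Z(-D)]\big).$$
Write each factor as a combination of vector bundles. Euler characteristics are constant in a family of vector bundles over the connected base $\bar B$, so we may replace $Y^v$ by $g^{-1}Y^v$. Proposition \ref{Y} and the projection formula now give
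$$a^w_{u,v}=\chi\big(Y,\OO_Z(-D)|_Y\big)=\chi\big(\tilde Y,\OO_{\tilde Y}(-E)\big).$$
If $Y$ is empty, this is $0$. Otherwise take $A$ as in (\ref{ample}), and a rational number $\epsilon>0$ with $\epsilon\mu_k<1$ for all $k$. Then
$$E=\epsilon f^*A+\sum_k(1-\epsilon\mu_k)f^*D_k.$$
Since $A$ is ample and $f$ is birational, $f^*A$ is nef and big on each component of $\tilde Y$. By Proposition \ref{Y} c), Theorem \ref{KV} applies to each component. Therefore
$$(-1)^na^w_{u,v}=\dim H^n\big(\tilde Y,\OO_{\tilde Y}(-E)\big)\geq0.\qedhere$$
\end{proof}

\section{Proof of part b) of Theorem \ref{main}}

Let $F$ be the fraction field of $R(T)$. The twisted group algebra $F\rtimes W$ acts on $F$, and we write this action with a dot. Following \cite{KK}, up to normalization, consider its elements
$$\partial_i=\frac{1}{1-e^{-\alpha_i}}(s_i-1),\qquad\partial_\bi=\partial_{i_1}\cdots\partial_{i_m}.$$
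For $\gamma\in K^0_T(\X)$, let $\gamma(x)\in R(T)$ be the restriction of $\gamma$ to the fixed point $xB$. Products of classes correspond to pointwise products of functions on $W$. We extend each such function to $F\rtimes W$ by $\gamma(\sum_xq_xx)=\sum_xq_x\gamma(x)$. The following formula is well known (cf.\ \cite{KK,Wi}).

\begin{lem}\label{local}
For every reduced word $\bi$ we have $I_\bi(\gamma)=\gamma(\partial_\bi)$.
\end{lem}

\begin{proof}
The $T$-fixed points of $Z$ are indexed by $\varepsilon\in\{0,1\}^m$. Put $x_k=s_{i_1}^{\varepsilon_1}\cdots s_{i_k}^{\varepsilon_k}$ and $x_0=e$. The point $\varepsilon$ maps to $x_mB$ and has cotangent weights $x_k\alpha_{i_k}$, for $1\leq k\leq m$. It lies on $D_k$ exactly when $\varepsilon_k=0$, and then the conormal weight is $x_k\alpha_{i_k}$. The fixed point formula \cite[\S5.11]{CG} gives
$$I_\bi(\gamma)=\sum_\varepsilon\gamma(x_m)\prod_{k=1}^m\frac{e^{(1-\varepsilon_k)x_k\alpha_{i_k}}}{1-e^{x_k\alpha_{i_k}}}
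=\sum_\varepsilon\gamma(x_m)\prod_{k=1}^m\frac{(-1)^{1-\varepsilon_k}}{1-e^{-x_{k-1}\alpha_{i_k}}}.$$
Expanding the product $\partial_\bi$ gives the same sum.
\end{proof}

All of this applies to $\hat G$ as well, and $F\rtimes W$ is a subalgebra of $\hat F\rtimes\hat W$.

\begin{lem}\label{chain}
For $u,v,w\in W$ we have $\hat d^{cw}_{u,v}=\partial_\bc\cdot d^w_{u,v}$.
\end{lem}

\begin{proof}
Choose a reduced word $\bi(x)$ for each $x\in W$. Then $\partial_{\bi(x)}$ is a combination of elements $x'\leq x$, in which $x$ has nonzero coefficient. So the equations $\psi(\partial_{\bi(x)})=\delta_{u,x}$, for $x\in W$, have a unique solution $\psi:W\to\hat F$. By Proposition \ref{dual} and Lemma \ref{local}, both $\OO^u$ and the restriction of $\hat\OO^u$ to $W$ are solutions. Hence they agree, and the same holds for $v$. Putting $\gamma=\hat\OO^u\cdot\hat\OO^v$ and $\bi=\bi(w)$, we obtain from (\ref{formula})
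$$\gamma(\partial_\bi)=d^w_{u,v},\qquad\gamma(\partial_\bc\partial_\bi)=\hat d^{cw}_{u,v}.$$

Let $s=s_{i,k}$ be a new simple reflection. Left translation by a representative of $s$ carries $\hat C^x$ into $\hat C^x\cup\hat C^{sx}$. Since $su>u$, the lifting property shows that it preserves $\hat X^u$. Likewise it preserves $\hat X^v$. This translation takes the fixed point $x\hat B$ to $sx\hat B$ and twists the torus action by $s$. So $\gamma(sx)=s\cdot\gamma(x)$ for all $x\in\hat W$.

It follows that $\gamma(s\eta)=s\cdot\gamma(\eta)$, and hence $\gamma(\partial_{i,k}\eta)=\partial_{i,k}\cdot\gamma(\eta)$, for all $\eta\in\hat F\rtimes\hat W$. Applying this to each letter of $\bc$ gives $\gamma(\partial_\bc\partial_\bi)=\partial_\bc\cdot\gamma(\partial_\bi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} b)]
By Lemma \ref{chain}, it suffices to show the following for every $d\in R(T)$: the value of $\partial_\bc\cdot d$ at $1\in\hat T$ is $(-1)^{|j|}$ times the $j$-th Taylor coefficient of $d$.

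The ring $R(\hat T)$ is the Laurent polynomial ring in the variables
$$t_{i,k}=e^{-(\alpha_i+\alpha_{i,1}+\dots+\alpha_{i,k})}\qquad(1\leq i\leq r,\ 0\leq k\leq j_i),$$
and $R(T)$ is the Laurent polynomial ring in the $t_{i,0}=e^{-\alpha_i}$. The reflection $s_{i,k}$ interchanges $t_{i,k-1}$ and $t_{i,k}$ and fixes the other variables, and $e^{-\alpha_{i,k}}=t_{i,k}/t_{i,k-1}$. Different chains thus act on disjoint sets of variables. By linearity we may take $d$ to be a monomial, and so treat one chain at a time.

Dropping the index $i$, we have
$$\partial_k\cdot\varphi=-t_{k-1}\,\frac{\varphi-s_k\cdot\varphi}{t_{k-1}-t_k}.$$
If $\varphi$ is a Laurent polynomial in one variable, induction on $k$ gives
$$\partial_k\cdots\partial_1\cdot\varphi(t_0)=(-1)^k\,t_0t_1\cdots t_{k-1}\;\varphi[t_0,\dots,t_k].$$
Here $\varphi[t_0,\dots,t_k]$ is Newton's divided difference, defined by $\varphi[t_0]=\varphi(t_0)$ and
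$$\varphi[t_0,\dots,t_k]=\frac{\varphi[t_0,\dots,t_{k-2},t_{k-1}]-\varphi[t_0,\dots,t_{k-2},t_k]}{t_{k-1}-t_k}.$$
Its value at $t_0=\dots=t_k=1$ is $\varphi^{(k)}(1)/k!$, which is the coefficient of $(t_0-1)^k$ in $\varphi(t_0)$. Taking $k=j_i$ in the $i$-th chain completes the proof.
\end{proof}

\end{document}
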